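# The mixed problem for the Lamé system beyond two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott and Brown solved the $L^p$ mixed problem for the Lamé system in planar Lipschitz domains for $p$ near $1$, and left higher dimensions open. We prove well-posedness in $\mathbb R^n$ for $2(n-1)/(n+1)<p<2$ when the domain is Lipschitz, is $C^1$ near the interface, and the interface is Lipschitz. In $\mathbb R^3$ this is the range $1<p<2$, and $p=2$ fails. We also show that the Ott–Brown theorem is false for general Lipschitz domains in $\mathbb R^3$.

## 1. Setting and results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Let $D\subset\partial\Omega$ be relatively open, with relative boundary $\Lambda\neq\emptyset$ (the *interface*). Put
$$N=\partial\Omega\setminus D,\quad \delta=\operatorname{dist}(\cdot,\Lambda),\quad \Omega(x,r)=\Omega\cap B(x,r),\quad \Delta(x,r)=\partial\Omega\cap B(x,r).$$
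As in [OB], let
$$A\xi=\mu\xi+\tau\xi^T+(\lambda+\mu-\tau)(\operatorname{tr}\xi)I,\qquad \mu>0,\quad 2\mu+n\lambda>0,\quad 0\le\tau\le\mu .$$
The Lamé operator is $Lu=\operatorname{div}A\nabla u$. The traction is $(A\nabla u)\nu$, and $\tau=\mu$ gives the physical traction. Write $a(u,v)=\int_\Omega A\nabla u:\nabla v$.

Let $v^*$ be the nontangential maximal function, defined with approach regions $\Gamma(x)$ of large aperture. Let $v_r^*$ be its truncation to $\Gamma(x)\cap B(x,r)$.

**Data.** For $p>1$ let $X^p=W^{1,p}(\partial\Omega)\times L^p(N)$. For $(n-1)/n<p\le1$ let $X^p=H^{1,p}(\partial\Omega)\times H^p(N)$ be the atomic space of [OB]. An *atom of radius $\rho$* is a pair $(f,0)$ or $(0,g|_N)$, where $f,g$ are supported in some $\Delta(x,\rho)$ and
$$\rho^{-1}|f|+|\nabla_{\rm tan}f|\le\rho^{1-n},\qquad |g|\le\rho^{1-n},\qquad \int_{\partial\Omega}g=0 .$$
The quasi-norm is the infimum of $(\sum|c_j|^p\rho_j^{(n-1)(1-p)})^{1/p}$ over atomic decompositions with coefficients $c_j$.

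**The problem $(\mathrm{MP}_p)$.** Given $(f,g)\in X^p$, find $u$ with
$$Lu=0,\qquad(\nabla u)^*\in L^p(\partial\Omega),\qquad u=f\text{ on }D,\qquad (A\nabla u)\nu=g\text{ on }N .$$
The last condition means that $a(u,\phi)=\langle g,\phi\rangle$ for every Lipschitz $\phi$ vanishing on $D$. This makes sense by (K2) below. If $p\geq1$ and $\nabla u$ has nontangential limits, it is equivalent to the a.e. condition, by Green's formula. The problem is *well posed* if it always has a unique solution and
$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}\le C\|(f,g)\|_{X^p}.$$

### Previous results

For the Lamé system, Ott and Brown [OB, Theorem 1.2] proved well-posedness for $n=2$ and $p$ in some neighbourhood of $1$. They assume a corkscrew condition on $D$ and a dimension condition on $\Lambda$. In higher dimensions, Brown and I. Mitrea [BM] treated creased domains, a class that excludes boundaries smooth across $\Lambda$. The recent $W^{2,p}$ theory of Khandelwal and Li [KL] extends to the Lamé system in two dimensions, and they discuss the difficulties in higher dimensions.

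For the Laplacian, Taylor, Ott and Brown [TOB] treated $p$ near $1$ in all dimensions. For Lipschitz interfaces the best range known to us is $1<p<n/(n-1)$. It is due to Brown and Croyle [BC] in $C^{1,1}$ domains, and to Dong and Li [DL] in Reifenberg-flat Lipschitz domains. Dong and Li reach $p<2$ for flat interfaces. Dong and Ulmer [DU] treat scalar equations with variable coefficients.

### New results

Call $(\Omega,D)$ *$(\gamma,M)$-flat* if near each point of $\Lambda$, in some orthonormal coordinates,
$$\Omega=\{x_n>\varphi(x_1,\dots,x_{n-1})\},\qquad D=\{x\in\partial\Omega:\ x_1<\psi(x_2,\dots,x_{n-1})\},$$
with $\operatorname{Lip}\varphi\le\gamma$ and $\operatorname{Lip}\psi\le M$. Away from $\Lambda$ the boundary is only Lipschitz. If $\partial\Omega$ is $C^1$ near $\Lambda$ and the interface is Lipschitz, this holds for some $M$ and every $\gamma>0$.

**Theorem A.** *Let $n\ge2$, $M\ge0$ and*
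$$\frac{2(n-1)}{n+1}<p<2 .$$

1. *There is $\gamma=\gamma(n,A,M,p)>0$ such that $(\mathrm{MP}_p)$ is well posed whenever $(\Omega,D)$ is $(\gamma,M)$-flat. In particular it is well posed in this whole range if $\partial\Omega$ is $C^1$ near a Lipschitz interface.*
2. *If $n=3$ and $(\Omega,D)$ is $(\gamma,\gamma)$-flat with $\gamma=\gamma(A)$ small, the problem is also well posed for all exponents in some interval $(1-\epsilon,1]$.*
3. *For $n\ge3$, existence can fail at $p=2$ even when $\partial\Omega$ and $\Lambda$ are smooth.*

The range is $2/3<p<2$ in the plane and $1<p<2$ in space. The method also improves the scalar theory.

**Corollary B.** *For the Laplacian, assertion 1 holds for all $1<p<2$ in every dimension.*

Some additional hypothesis is necessary in three dimensions.

**Theorem C.** *Let $n=3$, $\tau=\mu$ and $\lambda\ne0$. There are a bounded Lipschitz domain $\Omega$, a corkscrew set $D$ with Ahlfors $1$-regular interface, and $p_*>1$, such that $(\mathrm{MP}_p)$ is not well posed for any $p\in(2/3,p_*)$. Moreover, some finite-energy solution with $f=0$ and $g$ bounded is unbounded.*

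This pair $(\Omega,D)$ satisfies the geometric hypotheses of [OB] in their strongest form, $\epsilon=0$. So both parts of their theorem fail in $\mathbb R^3$. We do not settle the case $\lambda=0$ of Theorem C, nor the optimality of the lower endpoint in Theorem A.

Theorem A follows from a criterion valid in all Lipschitz domains. Set
$$m_s(u;x,r)=\Big(r^{-n}\int_{\Omega(x,r)}|\nabla u|^s\Big)^{1/s}.$$
Call $h\in W^{1,2}(\Omega\cap B)$ *null in the ball $B$* if $h=0$ on $D\cap B$ and $a(h,\phi)=0$ for all $\phi\in W^{1,2}(\Omega)$ supported in $B$ and vanishing on $D$. Consider the following conditions, for all small $r$ and $0<t\le r$.

- **(C)** For $x\in\overline D$, the set $D\cap B(x,r)$ contains a surface ball of radius $cr$.
- **(G$_\kappa$)** Each set $\Lambda\cap B(x,r)$ is covered by $C(r/t)^{n-1-\kappa}$ balls of radius $t$.
- **(R$_q$)** If $x\in\overline\Omega$ and $h$ is null in $B(x,2r)$, then $m_q(h;x,r)\le Cm_1(h;x,2r)$.
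- **(T$_\beta$)** If $x\in\Lambda$ and $h$ is null in $B(x,2r)$, then
$$\int_{\Omega(x,r)\cap\{\delta<t\}}|\nabla h|^2\le C(t/r)^\beta\int_{\Omega(x,2r)}|\nabla h|^2 .$$

By covering, the dilation factor $2$ may be replaced by any constant greater than $1$.

**Theorem D.** *Assume* (C), (G$_\kappa$), (R$_q$) *and* (T$_\beta$), *with $0<\kappa,\beta\le1$ and $q>2$. If $n\ge4$, assume also $q\le 2n/(n-1)$. Put*
$$p_-=\frac{n-1}{n}\,q',\qquad p_+=\frac{2\kappa}{1+\kappa-\beta}.$$
*If $p_+>1$, then $(\mathrm{MP}_p)$ is well posed for $p_-<p<p_+$, and $\nabla u$ has nontangential limits a.e. For $p\le1$, the full trace and traction are bounded in $H^{1,p}(\partial\Omega)$ and $H^p(\partial\Omega)$ by $C\|(f,g)\|_{X^p}$.*

Theorem D contains the theorem of Ott and Brown. Condition (C) gives (R$_{q_0}$) for some $q_0>2$, by (K3) below. Hölder's inequality and (G$_\kappa$) then give (T$_\beta$) with
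$$\beta=\min\{1,(1+\kappa)(1-2/q_0)\},\qquad p_+=\min\{2,\ q_0\kappa/(1+\kappa)\}.\tag{1.1}$$
Their integral condition implies (G$_\kappa$) for $\kappa<1-\epsilon$. Their restriction $q_0(1-\epsilon)/(2-\epsilon)>1$ then gives $p_+>1$, and $p_-<1$ when $n=2$.

## 2. Known facts

Assume (C). Let $W^{1,s}_D$ consist of the fields in $W^{1,s}(\Omega)$ with zero trace on $D$.

**(K1)** Korn's inequality $a(v,v)\ge c\|v\|_{W^{1,2}}^2$ holds on $W_D^{1,2}$. In a half-space, $a(v,v)\ge c\|\nabla v\|_2^2$ for $v$ of bounded support. Since $\overline D$ is Ahlfors regular, smooth fields vanishing near $\overline D$ are dense in $W_D^{1,s}$ for $1<s<\infty$ [BMMM].

**(K2)** For $p>0$, $\|v\|_{L^{pn/(n-1)}(\Omega)}\le C\|v^*\|_{L^p(\partial\Omega)}$ (Dindoš and Mitrea; see [OB, Appendix B]).

**(K3)** (R$_{q_0}$) holds for some $q_0>2$. This is [OB, Theorem 3.1], whose proof is local and valid for all $n$.

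**(K4)** Let $y\in\partial\Omega$, let $B(y,2r)$ miss $\Lambda$, and let $h$ be null in it. Then $\nabla h$ has nontangential limits a.e. on $\Delta(y,r)$, and
$$r^{1-n}\int_{\Delta(y,r)}\big((\nabla h)^*_{r/2}\big)^2\le Cm_1(h;y,2r)^2 .$$
This is the local Rellich estimate of [DKV] (see [OB, Lemma 4.4]) combined with (K3).

**(K5)** Consider a bounded Lipschitz domain with connected boundary, and let
$$\max\{1,\,2(n-1)/(n+1)\}<p\le2.\tag{2.1}$$
The energy solution $U$ of the pure Dirichlet problem with Lipschitz data $f$ satisfies $\|(\nabla U)^*\|_p\le C\|f\|_{W^{1,p}}$. The pure traction problem with bounded data $g$ orthogonal to rigid motions has an energy solution with $\|(\nabla U)^*\|_p\le C\|g\|_p$. In both cases $\nabla U$ has nontangential limits a.e. See [DKV, DK, MM] for $n\le3$ and [S2, S3] for $n\ge4$.

Data $(f,g)$ are *regular* if $f$ is Lipschitz and $g$ is bounded. By (K1), regular data have a unique *energy solution* $u\in W^{1,2}(\Omega)$.

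## 3. Proof of Theorem D

The argument of [OB] starts from Hölder estimates for the Green function, which fail in general by Theorem C. We use instead a contraction between scales along $\Lambda$. It is a variant of the comparison method of Caffarelli–Peral and Shen [S1].

### 3.1. Solid estimates and uniqueness

For a bounded matrix field $F$, define $v_F\in W_D^{1,2}$ by $a(v_F,\phi)=\int_\Omega F:\nabla\phi$ for all $\phi\in W_D^{1,2}$. The operator $F\mapsto\nabla v_F$ is bounded and self-adjoint on $L^2$. Also, $v_F$ is null in every ball where $F=0$.

By [S1, Theorem 3.3], an $L^2$-bounded operator whose values satisfy an $L^q$ reverse Hölder inequality away from the support of the argument is bounded on $L^s$ for $2<s<q$. Hence (R$_q$) and duality give
$$\|v_F\|_{W^{1,s}}\le C\|F\|_{L^s},\qquad q'<s<q.\tag{3.1}$$

**Uniqueness.** Let $u$ solve $(\mathrm{MP}_p)$ with zero data, where $p>p_-$. By (K2), $u\in W_D^{1,s}$ for some $s\in(q',2)$. By (3.1), $v_F\in W_D^{1,s'}$. The density in (K1) lets us test each equation with the other solution. Thus $\int F:\nabla u=a(v_F,u)=0$ for all $F$, and $u=0$.

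**Lemma 1.** *Let $q'<s<q$ and let $u$ be the energy solution with regular data $(f,g)$.*

*(a) If $p_1=s(n-1)/n>1$, then $\|u\|_{W^{1,s}}\le C\|(f,g)\|_{X^{p_1}}$.*

*(b) If $\alpha=n/s-n+1>0$ and $(f,g)$ is an atom of radius $\rho$, then $\|u\|_{W^{1,s}}\le C\rho^\alpha$.*

*Proof.* For any extension $\tilde f\in W^{1,2}\cap W^{1,s}$ of $f$,
$$\int_\Omega F:\nabla(u-\tilde f)=\int_{\partial\Omega}g\cdot v_F-a(\tilde f,v_F).$$
Apply (3.1) with exponent $s'$.

For (a), use the trace embedding $W^{1,s'}(\Omega)\to L^{p_1'}(\partial\Omega)$, the embedding $W^{1,p_1}(\partial\Omega)\subset W^{1-1/s,s}(\partial\Omega)$, and the standard extension operator.

For (b), use $W^{1,s'}\subset C^\alpha$ and the cancellation of $g$. For an atom $f$, take $\tilde f$ supported in a ball of radius $2\rho$ with $|\nabla\tilde f|\le C\rho^{1-n}$. ∎

### 3.2. Sums along the interface

In §§3.2–3.3, $p$ satisfies (2.1) and $p<p_+$. We do not assume $p>p_-$ there.

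For dyadic $t$, let $\Lambda_t$ be a maximal $t$-separated subset of $\Lambda$. Put
$$Q(u;z,t)=t^{n-1}m_1(u;z,10t)^p,\qquad \epsilon_0=\kappa-\tfrac p2(1+\kappa-\beta)>0 .$$

**Lemma 2.** *If $x\in\Lambda$, $r$ is small, $h$ is null in $B(x,10r)$ and $t\le r/10$, then*
$$\sum_{z\in\Lambda_t\cap B(x,r)}Q(h;z,t)\le C(t/r)^{\epsilon_0}Q(h;x,r).$$

*Proof.* Rescale to $r=1$. There are at most $Ct^{-(n-1-\kappa)}$ balls $B(z,10t)$ in the sum. They have bounded overlap and lie in $B(x,2)\cap\{\delta<10t\}$. By Hölder's inequality and (T$_\beta$), the sum is at most
$$Ct^{\,n-1-np/2}\;t^{-(n-1-\kappa)(1-p/2)}\Big(t^\beta\int_{\Omega(x,4)}|\nabla h|^2\Big)^{p/2}.$$
The total power of $t$ is $\epsilon_0$. Now apply (K3). ∎

The next lemma is a Whitney reduction of the kind used in [OB].

**Lemma 3.** *Let $u$ be an energy solution with regular data. Then $\nabla u$ has nontangential limits a.e. For $x\in\Lambda$ and $R\le2\operatorname{diam}\Omega$,*
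$$\int_{\Delta(x,R)}\big((\nabla u)_R^*\big)^p\le C\sum_{t\le4R}\ \sum_{z\in\Lambda_t\cap B(x,9R)}Q(u;z,t)+C\|(f,g)\|_{X^p}^p .$$
*The last term can be omitted if $u$ is null in $B(x,2R)$.*

*Proof.* Cover $\partial\Omega$ by finitely many coordinate cylinders $Z_i$ whose doubles are also coordinate cylinders. In each $\Omega\cap2Z_i$, use (K5) to solve a Dirichlet problem and a traction problem, with data equal to $f$ and $g1_N$, respectively, on $\partial\Omega\cap Z_i$. The traction data are made orthogonal to rigid motions by adjusting them on the top of the cylinder. Let $H_0$ be the sum of the maximal functions of the gradients of these solutions. Then $\|H_0\|_p\le C\|(f,g)\|_{X^p}$.

By (G$_\kappa$), $\Lambda$ has surface measure zero. Cover $\partial\Omega\setminus\Lambda$ by surface balls $\Delta(y_j,r_j)$, where $r_j=c\delta(y_j)$ and the balls $B(y_j,\delta(y_j)/2)$ have bounded overlap. Keep those meeting $\Delta(x,R)$.

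For small $c$, each $\Delta(y_j,2r_j)$ lies in $D$ or in $N$, and well inside some $Z_i$. So $u-U$ is null in $B(y_j,2r_j)$ for one of the pure solutions $U$. By (K4), the nontangential limits exist and
$$\int_{\Delta(y_j,r_j)}\big((\nabla u)^*_{r_j/2}\big)^p\le Cr_j^{n-1}m_1(u;y_j,2r_j)^p+C\int_{\Delta(y_j,\delta(y_j)/2)}H_0^p .$$
Here we used $m_1(U;y_j,2r_j)\le Cr_j^{1-n}\int_{\Delta(y_j,Cr_j)}H_0$. If $u$ is null in $B(x,2R)$, take $U=0$.

Choose a dyadic $t$ with $t/2<\delta(y_j)\le t$, and $z\in\Lambda_t$ with $|z-y_j|<2t$. The first term on the right is at most $CQ(u;z,t)$, and each pair $(z,t)$ occurs for boundedly many $j$. This controls the points $Y\in\Gamma(y)$ with $|Y-y|<c\delta(y)/4$.

Now let $Y\in\Gamma(y)$ with $c\delta(y)/4\le|Y-y|<R$. Choose $t$ with $t/2<\delta(y)+|Y-y|\le t$, and $z\in\Lambda_t$ with $|z-y|<2t$. Then $\operatorname{dist}(Y,\partial\Omega)\ge c't$, so interior estimates give $|\nabla u(Y)|\le Cm_1(u;z,10t)$. Thus the supremum of $|\nabla u(Y)|^p$ over these $Y$ is at most
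$$C\sum_{t,z}m_1(u;z,10t)^p\,1_{B(z,2t)}(y).$$
Integrate in $y$. ∎

We record a consequence. Let $y\in\partial\Omega$, let $r$ be small, and suppose that $u$ is null in $B(y,2000r)$. Then
$$\int_{\Delta(y,r)}\big((\nabla u)^*_{r/2}\big)^p\le Cr^{n-1}m_1(u;y,2000r)^p.\tag{3.2}$$
If $\delta(y)\ge2r$, this follows from (K4). Otherwise apply Lemma 3 with $R=3r$ at a nearest point of $\Lambda$, and then Lemma 2 with radius $40R$.

### 3.3. The main estimate

**Proposition 4.** *Let $p_1>1$ and suppose $s=p_1n/(n-1)\in(q',q)$. For regular data put*
$$H=|f|+|\nabla_{\rm tan}f|+|g|1_N,\qquad \widetilde H=(\mathcal M H^{p_1})^{1/p_1},$$
*where $\mathcal M$ is the Hardy–Littlewood operator on $\partial\Omega$. Then the energy solution satisfies $\|(\nabla u)^*\|_p\le C\|\widetilde H\|_p$.*

*Proof.* Let $S(t)=\sum_{z\in\Lambda_t}Q(u;z,t)$, a finite sum. By Lemma 3, it suffices to bound $\sum_tS(t)$ over dyadic $t\le 8\operatorname{diam}\Omega$.

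Fix a small dyadic $r$ and $x\in\Lambda_r$. Let $\chi$ be a standard cutoff equal to $1$ on $B(x,10r)$ and supported in $B(x,11r)$. Let $\bar f$ be the mean of $f$ on $\Delta(x,11r)$, and let $w$ be the energy solution with data $(\chi(f-\bar f),\chi g)$. Lemma 1(a) and the Poincaré inequality on $\partial\Omega$ give
$$m_1(w;x,10r)\le Cr^{-n/s}\|\nabla w\|_s\le C\Big(r^{1-n}\int_{\Delta(x,Cr)}H^{p_1}\Big)^{1/p_1}\le C\inf_{\Delta(x,r)}\widetilde H .$$
The field $u-w-\bar f$ is null in $B(x,10r)$. Applying Lemma 2 to it, we get for dyadic $\theta\le1/16$
$$\sum_{z\in\Lambda_{\theta r}\cap B(x,r)}Q(u;z,\theta r)\le C\theta^{\epsilon_0}Q(u;x,r)+C_\theta r^{n-1}\inf_{\Delta(x,r)}\widetilde H^p .$$
Fix $\theta$ with $C\theta^{\epsilon_0}\le1/2$. By (C), $\Delta(x,r)$ contains a set of measure at least $c'r^{n-1}$ on which $c'r\le\delta\le r$. Summing over $x\in\Lambda_r$ therefore gives
$$S(\theta r)\le\tfrac12S(r)+C\int_{\partial\Omega\cap\{c'r\le\delta\le r\}}\widetilde H^p .$$
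These layers have bounded overlap. Sum over a finite range of dyadic $r$, absorb, and let the range increase. This bounds $\sum_tS(t)$ by $C\|\widetilde H\|_p^p$ plus a fixed number of terms $S(t)$ with $t\ge c''$. By Lemma 1(a), each of those is at most $C\|H\|_{p_1}^p\le C\|\widetilde H\|_p^p$. ∎

Now let $\max\{1,p_-\}<p<p_+$. Then (2.1) holds. Choose $p_1<p$ slightly larger than $\max\{1,p_-\}$, so that $s\in(q',q)$. The maximal theorem gives $\|\widetilde H\|_p\le C\|(f,g)\|_{X^p}$.

Regular data are dense in $X^p$. The approximating solutions converge in $W^{1,s}$ and in the norm $\|(\nabla\,\cdot)^*\|_p$. The latter convergence preserves the existence of nontangential limits. This proves Theorem D for $p>1$.

### 3.4. Hardy spaces

Let $p_-<p\le1$, which forces $n\le3$. Fix $p_2\in(1,p_+)$ and $s$ with $q'<s<pn/(n-1)$. Then
$$\alpha=n/s-n+1>(n-1)(1/p-1).$$
Let $u$ be the energy solution for an atom supported in $\Delta(x,\rho)$. Put $R_k=2^k\rho$, $\Sigma_0=\Delta(x,4\rho)$ and $\Sigma_k=\Delta(x,4R_k)\setminus\Delta(x,R_k)$ for $k\geq1$. We claim that
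$$\Big(R_k^{1-n}\int_{\Sigma_k}\big((\nabla u)^*+|u|/R_k\big)^{p_2}\Big)^{1/p_2}\le CR_k^{-n/s}\rho^\alpha=C2^{-k\alpha}R_k^{1-n}.\tag{3.3}$$

At points at distance at least $cR_k$ from $\partial\Omega$, both $|\nabla u|$ and $|u|/R_k$ obey this bound pointwise. This follows from Lemma 1(b), Sobolev's inequality and interior estimates. It remains to bound $(\nabla u)^*_{cR_k}$ for a small $c$, since the bound for $u$ then follows by integrating along nontangential segments.

For $k=0$, use the $L^{p_2}$ estimate just proved. For $k\ge1$, $u$ is null away from $\overline B(x,\rho)$. Cover $\Sigma_k$ by boundedly many balls of radius $2cR_k$, and use (3.2) and Lemma 1(b). This proves (3.3).

Summing (3.3) gives $\|(\nabla u)^*\|_p^p\le C\rho^{(n-1)(1-p)}$. The traction of $u$ has mean zero, so by (3.3) it is a multiple of an $H^p$ molecule. A partition of unity subordinate to the $\Sigma_k$ writes $u|_{\partial\Omega}$ as a sum of $L^{p_2}$-normalized atoms of radii $4R_k$, with coefficients $C2^{-k\alpha}$. Hence the traction and the trace satisfy the same bound in $H^p$ and $H^{1,p}$; see [MW, §§2.2–2.3].

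For general data, sum the atomic solutions. The series converges in $W^{1,s}$ by Lemma 1(b), and also in the maximal function and Hardy quasi-norms. Theorem D follows. ∎

## 4. Proofs of Theorem A and Corollary B

Flatness implies (C) and (G$_1$). We prove (T$_\beta$) for $\beta$ close to $1$.

The translation argument below is Savaré's [Sa]. In [BC, DL] the resulting Besov estimate is combined with a multidimensional Sobolev embedding. We embed only in the one direction crossing the interface. This is what raises the exponent from $n/(n-1)$ to $2$.

**Lemma 5.** *Write $x=(x_1,x'',x_n)$. In the half-space $\{x_n>0\}$ let $D=\{x_n=0,\ x_1<\psi(x'')\}$, where $\psi(0)=0$ and $\operatorname{Lip}\psi\le M$. Let $h$ be null in $B_2$, put $\mathcal E=\int_{B_2^+}|\nabla h|^2$, and let $0<\beta<1$. Then for $0<t<1$*
$$\int_{B_1^+\cap\{|x_1-\psi(x'')|<t\}}|\nabla h|^2\le Ct^\beta\mathcal E.\tag{4.1}$$
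*If $n=3$ and $\psi=0$, then also*
$$\int_{B_t^+}|\nabla h|^2\le Ct^{1+\beta}\mathcal E.\tag{4.2}$$

*Proof.* By Poincaré's inequality, $\|h\|^2_{W^{1,2}(B_2^+)}\le C\mathcal E$. Let $v=\chi h$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For $\phi$ vanishing on $D$,
$$a(v,\phi)=\int F:\nabla\phi+F_0\cdot\phi,\qquad F=A(h\otimes\nabla\chi),\quad F_0=-(A\nabla h)\nabla\chi .$$
Note that $\|F\|_{W^{1,2}}^2+\|F_0\|_2^2\le C\mathcal E$.

For $t>0$, the translate $v_t=v(\cdot-te_1)$ vanishes on $D$, and $a(v_t,v_t)=a(v,v)$. Hence
$$a(v_t-v,v_t-v)=-2a(v,v_t-v)=-2\int(F_{-t}-F):\nabla v-2\int F_0\cdot(v_t-v)\le Ct\,\mathcal E .$$
By Korn's inequality, $\|\nabla v_t-\nabla v\|_2^2\le C\min\{t,1\}\mathcal E$. Integrating against $t^{-1-\beta}dt$ gives
$$\iint\|\nabla v(\cdot,x'',x_n)\|^2_{W^{\beta/2,2}(\mathbb R)}\,dx''dx_n\le C\mathcal E .$$
Since $W^{\beta/2,2}(\mathbb R)\subset L^{2/(1-\beta)}(\mathbb R)$, we have $\int_I|G|^2\le C|I|^\beta\|G\|^2_{W^{\beta/2,2}}$ for every interval $I$. Applying this on each line proves (4.1).

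If $n=3$ and $\psi=0$, difference quotients and Caccioppoli's inequality show that $\partial_2h$ is null in $B_{3/2}$, with energy at most $C\mathcal E$. Apply (4.1) to $h$ and, after rescaling, to $\partial_2h$. The Sobolev inequality in $x_2$ gives, for $t<1/4$,
$$\sup_{|x_2|<1/4}\int_{|x_1|<t,\ 0<x_3<t}|\nabla h|^2\,dx_1dx_3\le Ct^\beta\mathcal E.$$
This implies (4.2). ∎

**Lemma 6.** *Given $\beta<1$, condition* (T$_\beta$) *holds for $(\gamma,M)$-flat pairs with $\gamma=\gamma(n,A,M,\beta)$ small.*

*Proof.* Flatten by $x_n\mapsto x_n-\varphi$. A null field $u$ becomes null in the geometry of Lemma 5, for a tensor $\widetilde A(x)$ with $|\widetilde A-A|\le C\gamma$. Let $\delta$ now denote the distance to the flattened interface. Then $|x_1-\psi(x'')|\le(1+M)\delta$.

Take a ball $B(z,2r)$ centred on the interface. Let $h$ be null there for $A$, with $h=u$ on the spherical part of the boundary. Korn's inequality gives $\|\nabla(u-h)\|_2\le C\gamma\|\nabla u\|_2$ on $B^+(z,2r)$. Fix $\beta_1\in(\beta,1)$. By (4.1),
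$$\int_{B^+(z,r)\cap\{\delta<2\theta r\}}|\nabla u|^2\le C(\theta^{\beta_1}+\gamma^2)\int_{B^+(z,2r)}|\nabla u|^2.\tag{4.3}$$

Rescale so that $u$ is null in $B(x,2)$, and let $\theta\le1/20$. For $k\ge1$ put
$$U_k=B^+(x,1+10\theta^k)\cap\{\delta<2\theta^k\}.$$
The set $U_{k+1}$ is covered by half-balls of radius $\theta^k$ centred on the interface, whose doubles lie in $U_k$ and have bounded overlap. So (4.3) gives
$$\int_{U_{k+1}}|\nabla u|^2\le C(\theta^{\beta_1}+\gamma^2)\int_{U_k}|\nabla u|^2 .$$
Choose $\theta$, and then $\gamma$, so that the factor is at most $\theta^\beta$, and iterate. ∎

**Lemma 7.** *If $\beta\le1$, then* (T$_\beta$) *implies* (R$_q$) *for $2<q<2n/(n-\beta)$.*

*Proof.* Apply (K2) to $1_{B(y,cr)}\nabla h$ and use (K4). Together with interior estimates, this gives (R$_{2n/(n-1)}$) for balls whose doubles miss $\Lambda$. By Gehring's lemma, it holds for those balls with some exponent $q_1>2n/(n-1)$.

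By covering, it remains to treat $x\in\Lambda$. Rescale so that $h$ is null in $B(x,8)$ and $m_1(h;x,8)=1$. Cover the layer $\Omega(x,1)\cap\{t/2\le\delta<t\}$ by balls $B_j$ of radius $t/8$ centred in it, whose doubles have bounded overlap. For $2<q\le q_1$,
$$\int_{\rm layer}|\nabla h|^q\le Ct^{\,n-nq/2}\sum_j\Big(\int_{\Omega\cap2B_j}|\nabla h|^2\Big)^{q/2}.\tag{4.4}$$
By (T$_\beta$) and (K3), this is at most $Ct^{\,n-(n-\beta)q/2}$. Sum over dyadic $t\le1$. ∎

**Proof of Theorem A.**

*Assertion 1.* Apply Theorem D with $\kappa=1$, using Lemmas 6 and 7. It gives well-posedness for
$$\frac{2(n-1)}{n+\beta}<p<\frac2{2-\beta}.$$
Take $\beta$ close to $1$.

*Assertion 2.* Flatten both $\varphi$ and $\psi$, and compare $u$ with $h$ as in Lemma 6. By (4.2) with $\beta=7/8$,
$$\int_{B^+(z,\theta r)}|\nabla u|^2\le C(\theta^{15/8}+\gamma^2)\int_{B^+(z,r)}|\nabla u|^2$$
at interface points $z$. For small $\gamma$, iteration gives energy decay with exponent $7/4$.

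In (4.4) there are at most $C/t$ balls, each with energy at most $Ct^{7/4}$. So the right side of (4.4) is at most $Ct^{2-5q/8}$. Hence (R$_q$) holds for $3<q<\min\{q_1,16/5\}$, and $p_-<1$. By (1.1), $p_+>1$. Apply Theorem D.

*Assertion 3.* Take a smooth pair $(\Omega,D)$ that coincides near $0$ with $\{x_n>0\}$ and $\{x_n=0,\ x_1<0\}$. The field $U=e_2\operatorname{Re}\sqrt{x_1+ix_n}$ is harmonic and divergence free, and it is null near $0$.

Let $\chi$ be a cutoff at $0$. Let $W$ be the convolution of $1_\Omega L(\chi U)$ with the fundamental matrix of $L$. Since $|L(\chi U)|\le C\delta^{-1/2}$, we have $W\in C^1(\mathbb R^n)$. Thus $u=\chi U-W$ solves $Lu=0$ with regular data. Moreover $(\nabla u)^*\le C\delta^{-1/2}$, and the reverse inequality holds near $0$.

So $u$ is the unique solution for $p$ slightly below $2$, and $(\nabla u)^*\notin L^2$. Therefore $(\mathrm{MP}_2)$ has no solution with these data. ∎

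**Proof of Corollary B.** The proofs above apply verbatim to the Laplacian. Given $p\in(1,2)$, they give the estimate at some $p_2\in(p,2)$ when $\gamma$ is small. By [TOB], the problem is well posed at exponents slightly above $1$. This gives uniqueness at $p$, and shows that the two solution operators agree on regular data.

For $f=0$, interpolate the sublinear map $g\mapsto(\nabla u)^*$. For general $f$, first subtract the solution of the regularity problem, which is solvable for $1<p\le2$ in every dimension [V]. ∎

## 5. Proof of Theorem C

We attach thin fins, clamped at their tips, to a traction-free half-space. A thin fin resists motion essentially only within its own plane. With a suitable orientation, its reaction force *increases* the displacement at the origin. Repeating this at all scales produces power growth. We organize the interaction between the fins as in Foldy–Lax multiple scattering.

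Let $\mathbb H=\{x_3>0\}$ and $\dot W=\{w\in L^6(\mathbb H):\nabla w\in L^2\}$. A subscript on $a$ indicates the region of integration. The form $a_{\mathbb H}$ is coercive on $\dot W$. Traces of $\dot W$ lie in $L^4(\partial\mathbb H)$, and Hardy's inequality holds.

Let $G(y,x)\xi$ be the displacement at $y$ caused by a point force $\xi$ at $x$ in the traction-free half-space. By Mindlin's explicit formula [Mi], $G$ is homogeneous of degree $-1$ and
$$|\nabla_x^i\nabla_y^jG(y,x)|\le C|x-y|^{-1-i-j}\qquad\text{on }\overline{\mathbb H}\times\overline{\mathbb H}.$$

Put $y_0=(1,1,0)/\sqrt2$ and $\mathbf g=G(y_0,0)e_1$. By Cerruti's formula [LL, §8], the horizontal part of $\mathbf g$ is
$$\frac1{4\pi\mu}(2-\nu_P,\ \nu_P),\qquad\nu_P=\frac{\lambda}{2(\lambda+\mu)}\ne0 .$$
This is not parallel to $e_1$. So there is a horizontal orthonormal pair $b,b^\perp$ with
$$b\cdot e_1>0>b\cdot\mathbf g.\tag{5.1}$$

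### 5.1. One fin

For $0<\varepsilon<1$ let
$$P=\{-1<x_3\le0,\quad |x\cdot b|<1+x_3,\quad |x\cdot b^\perp|<\varepsilon(1+x_3)\}.$$
This pyramid has base $S=P\cap\partial\mathbb H$ and tip $D_P=\partial P\cap\{x_3<-1/2\}$.

For $v\in W^{1,2}(B_2^+)$, let $\hat v$ minimize $a_P(\hat v,\hat v)$ subject to $\hat v=v$ on $S$ and $\hat v=0$ on $D_P$. Then $E(v,\phi)=a_P(\hat v,\hat\phi)$ is a bounded nonnegative symmetric form on $W^{1,2}(B_2^+)$.

Define $Jv\in\dot W$ and the form $T$ by
$$a_{\mathbb H}(Jv,\phi)=E(v-Jv,\phi)\quad(\phi\in\dot W),\qquad T(v,\phi)=E(v-Jv,\phi).$$
By Lax–Milgram, $T$ is a bounded bilinear form on $W^{1,2}(B_2^+)$. On constant vectors write $T(\xi,\zeta)=K\xi\cdot\zeta$. Then
$$K\xi\cdot\xi=\min_{w\in\dot W}\big\{a_{\mathbb H}(w,w)+E(\xi-w,\xi-w)\big\}.\tag{5.2}$$

**Lemma 8.** *For small $\varepsilon$, $Ke_1\cdot\mathbf g<0$.*

*Proof.* By the two reflection symmetries of $P$, the matrix $K$ is diagonal in the basis $b,b^\perp,e_3$. Let $k_1,k_2$ be its entries for $b,b^\perp$. We show that $k_1\ge c\varepsilon$ and $k_2\le C\varepsilon^3$, with constants independent of $\varepsilon$.

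For $k_2$, take $w=0$ in (5.2) and use the Kirchhoff–Love field
$$\chi(x_3)b^\perp-\chi'(x_3)(x\cdot b^\perp)e_3$$
in $P$, where $\chi=1$ near $0$ and $\chi=0$ for $x_3\le-1/2$. Its strain is $-\chi''(x_3)(x\cdot b^\perp)e_3\otimes e_3=O(\varepsilon)$. Since $\tau=\mu$, the energy depends only on the strain. As $|P|=O(\varepsilon)$, we get $k_2\le C\varepsilon^3$.

For $k_1$, let $w$ be the minimizer in (5.2) for $\xi=b$. Put $v=b-w$ and $\zeta=b/2+e_3$. The segments from $D_P$ to $S$ in the direction $\zeta$ lie in $P$, and their endpoints fill a set $S'\subset S$ of area $c\varepsilon$. The derivative of $\hat v\cdot\zeta$ along these segments is a component of the strain. Hence
$$\int_{S'}|\tfrac12-w\cdot\zeta|^2\le CE(v,v).$$
By the trace inequality, $\int_{S'}|w|^2\le Ca_{\mathbb H}(w,w)$. Adding these gives $\varepsilon\le Ck_1$.

Finally,
$$Ke_1\cdot\mathbf g=k_1(b\cdot e_1)(b\cdot\mathbf g)+k_2(b^\perp\cdot e_1)(b^\perp\cdot\mathbf g),$$
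which is negative for small $\varepsilon$ by (5.1). ∎

Fix such an $\varepsilon$ and put $c_0=-4Ke_1\cdot\mathbf g>0$.

### 5.2. The domain and the solution

Let $r_k=10^{-k}$ for $k\ge0$, and let $O$ range over the four matrices $\operatorname{diag}(\pm1,\pm1,1)$. Let $0<\eta<1/100$. In §§5.2–5.3, the constants $C$ do not depend on $\eta$. For $\iota=(k,O)$ put
$$\Psi_\iota(x)=r_kO(y_0+\eta x),\qquad y_\iota=r_kOy_0,\qquad B_\iota=\Psi_\iota(B_2^+).$$
Define
$$\Omega_\infty=\mathbb H\cup\bigcup_\iota\Psi_\iota(P),\qquad \Omega=\Omega_\infty\cap B(0,4),\qquad D=\bigcup_\iota\Psi_\iota(D_P).$$

The fins have disjoint bases, so $\Omega_\infty$ is the region above a graph with Lipschitz constant $1/\varepsilon$. Thus $\Omega$ is a Lipschitz domain. The interface consists of the origin and four rectangles at each scale $r_k$. By self-similarity it is Ahlfors $1$-regular, and (C) and (G$_1$) hold.

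Let $u$ minimize $a_{\Omega_\infty}(u,u)$ subject to $u-e_1\in L^6$, $\nabla u\in L^2$ and $u=0$ on $D$. Korn's inequality in $\mathbb H$ and in the clamped fins gives existence and uniqueness. By uniqueness,
$$Ou(Ox)=\pm u(x)\quad\text{when } Oe_1=\pm e_1.\tag{5.3}$$
The field $u$ is smooth up to the boundary near $|x|=4$. So in $\Omega$ it is the energy solution with data $(0,g_0)$, where $g_0$ is bounded.

Let $E_\iota,T_\iota$ be the forms of §5.1 for the fin $\Psi_\iota(P)$. For example,
$$T_\iota(v,\phi)=\eta r_k\,T(Ov\circ\Psi_\iota,\,O\phi\circ\Psi_\iota).$$
Hardy's inequality gives $\sum_\iota E_\iota(\phi,\phi)\le C_\eta\|\nabla\phi\|_2^2$ for $\phi\in\dot W$. The Euler equation for $u$ is therefore
$$a_{\mathbb H}(u,\phi)+\sum_\iota E_\iota(u,\phi)=0,\qquad\phi\in\dot W .$$

Define $w_\iota\in\dot W$ by $a_{\mathbb H}(w_\iota,\phi)=E_\iota(u,\phi)$. Since $\sum E_\iota(u,u)<\infty$, the series $\sum w_\iota$ converges in $\dot W$, and
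$$u=e_1-\sum_\iota w_\iota\quad\text{in }\mathbb H.$$
The field incident on the fin $\iota$ is $u_\iota=u+w_\iota$. We have $a_{\mathbb H}(w_\iota,\phi)=E_\iota(u_\iota-w_\iota,\phi)$, which is the defining equation of $J$ for this fin. So $E_\iota(u,\cdot)=T_\iota(u_\iota,\cdot)$, and
$$w_\iota(x)\cdot\xi=T_\iota(u_\iota,G(\cdot,x)\xi),\qquad x\in\overline{\mathbb H}\setminus\overline{B_\iota}.\tag{5.4}$$

Put
$$\|v\|_\iota=\sup_{B_\iota}(|v|+r_k|\nabla v|),\qquad M_k=\max_O\|u_{(k,O)}\|_{(k,O)},\qquad Y_k=\sum_{j\ge0}10^{-|j-k|}M_j .$$
The field $u_\iota$ is a traction-free solution in $B^+(y_\iota,r_k/2)$, and $u_\iota-e_1$ is bounded in $\dot W$ uniformly in $\iota$. Estimates at a flat boundary give the preliminary bound
$$M_k\le C_\eta10^{k/2}.\tag{5.5}$$

### 5.3. Growth

The $W^{1,2}(B_2^+)$ norm of $v\circ\Psi_\iota-v(y_\iota)$ is at most $C\eta\|v\|_\iota$. Hence
$$\big|T_\iota(v,\phi)-\eta r_k\,OKO\,v(y_\iota)\cdot\phi(y_\iota)\big|\le C\eta^2r_k\|v\|_\iota\|\phi\|_\iota.\tag{5.6}$$
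By (5.4) and (5.6), for $i=0,1$ and $|x-y_\iota|\ge r_k/2$,
$$|\nabla^iw_\iota(x)|\le C\eta r_kM_k|x-y_\iota|^{-1-i}.\tag{5.7}$$

By (5.3), we can define real numbers $\alpha_k$, with $\alpha_0=1$, by
$$\alpha_ke_1=e_1-\sum_{j<k}\sum_Ow_{(j,O)}(0).$$
Let $F_k=\{x_3=0,\ 2r_k<|x|<3r_k\}\subset N$. Apply (5.7) to $w_{(j,O)}-w_{(j,O)}(0)$ for $j<k$, and to $w_{(j,O)}$ itself for $j\ge k$. For every fin $\iota$ of level $k$, this gives
$$\|u_\iota-\alpha_ke_1\|_\iota+\sup_{F_k}|u-\alpha_ke_1|\le C\eta Y_k.\tag{5.8}$$

Next use (5.4) with $x=0$ and $\xi=e_1$. Since $G(y_\iota,0)=r_k^{-1}OG(y_0,0)O$, estimates (5.6) and (5.8) give
$$|w_\iota(0)\cdot e_1-\eta\alpha_kKe_1\cdot\mathbf g|\le C\eta^2Y_k.$$
Summing over the four fins of level $k$,
$$|\alpha_{k+1}-(1+c_0\eta)\alpha_k|\le C\eta^2Y_k.\tag{5.9}$$

**Lemma 9.** *For small $\eta$ there is $s_0\in(1,\infty)$ with $u\notin L^{s_0}(N)$.*

*Proof.* Put $\theta=1+c_0\eta/2$ and define $s_0$ by $10^{2/s_0}=\theta$. Suppose that $u\in L^{s_0}(N)$. Then $\inf_{F_k}|u|\le C_1\theta^k$ for some finite $C_1$. By (5.8),
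$$|\alpha_k|\le C_1\theta^k+C\eta Y_k,\qquad M_k\le|\alpha_k|+C\eta Y_k.\tag{5.10}$$

For a positive sequence $\omega$ with $1\le\omega_{k+1}/\omega_k\le\sqrt{10}$, put $\|z\|_\omega=\sup_k|z_k|/\omega_k$. Summing a geometric series gives $\|Y\|_\omega\le2\|M\|_\omega$.

First take $\omega_k=\theta^k+\varsigma10^{k/2}$ with $\varsigma>0$. By (5.5), $\|M\|_\omega$ is finite. For small $\eta$, (5.10) then gives $\|M\|_\omega\le2C_1$. Letting $\varsigma\to0$, we obtain $M_k\le2C_1\theta^k$.

Now take $\omega_k=\theta^k$. The norms of $M$, $Y$ and $\alpha$ are all finite, and (5.10) gives $\|M\|_\omega\le2\|\alpha\|_\omega$. By (5.9),
$$(1+c_0\eta)\|\alpha\|_\omega\le(1+c_0\eta/2+C\eta^2)\|\alpha\|_\omega .$$
For small $\eta$ this forces $\alpha=0$, contradicting $\alpha_0=1$. ∎

Fix such an $\eta$. In particular, $u$ is unbounded.

### 5.4. Failure of well-posedness

For bounded $g$, let $u_g$ be the energy solution in $\Omega$ with data $(0,g)$. By (1.1), we have $p_+>1$ in this domain. Proposition 4, with $s=2$ and $p_1=4/3$, shows that $(\nabla u_g)^*\in L^p$ for all $p<p_+$.

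Put $p_*=\min\{p_+,s_0'\}>1$, and suppose that $(\mathrm{MP}_p)$ is well posed for some $p\in(2/3,p_*)$. By uniqueness, $u_g$ is its solution. The trace and Poincaré inequalities and (K2) give
$$\Big|\int_Nu\cdot g\Big|=|a(u,u_g)|=\Big|\int_Ng_0\cdot u_g\Big|\le C\|\nabla u_g\|_{L^1(\Omega)}\le C\|(0,g)\|_{X^p}.$$

If $p>1$, this implies $u\in L^{p'}(N)$ with $p'>s_0$. If $p\le1$, test with atoms and recall that $u=0$ on $D$. This gives $u\in BMO(\partial\Omega)\subset L^{s_0}(\partial\Omega)$. Both conclusions contradict Lemma 9. ∎

## References

[BC] R. M. Brown, L. D. Croyle, *Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains*, Complex Var. Elliptic Equ. 66 (2021).

[BM] R. M. Brown, I. Mitrea, *The mixed problem for the Lamé system in a class of Lipschitz domains*, J. Differential Equations 246 (2009).

[BMMM] K. Brewster, D. Mitrea, I. Mitrea, M. Mitrea, *Extending Sobolev functions with partially vanishing traces from locally $(\varepsilon,\delta)$-domains and applications to mixed boundary problems*, J. Funct. Anal. 266 (2014).

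[DK] B. Dahlberg, C. Kenig, *$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains*, in Analysis and Partial Differential Equations, Dekker, 1990.

[DKV] B. Dahlberg, C. Kenig, G. Verchota, *Boundary value problems for the systems of elastostatics in Lipschitz domains*, Duke Math. J. 57 (1988).

[DL] H. Dong, Z. Li, *The Dirichlet-conormal problem with homogeneous and inhomogeneous boundary conditions*, arXiv:2003.10980.

[DU] H. Dong, M. Ulmer, *Nontangential maximal function estimates for the elliptic mixed boundary value problem with variable coefficients*, arXiv:2603.10973.

[KL] R. Khandelwal, Z. Li, *On the $W^{2,p}$ solvability for mixed boundary value problems*, arXiv:2609.30090.

[LL] L. D. Landau, E. M. Lifshitz, *Theory of Elasticity*, Pergamon.

[Mi] R. D. Mindlin, *Force at a point in the interior of a semi-infinite solid*, Physics 7 (1936).

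[MM] S. Mayboroda, M. Mitrea, *The Poisson problem for the Lamé system on low-dimensional Lipschitz domains*, in Integral Methods in Science and Engineering, Birkhäuser, 2006.

[MW] M. Mitrea, M. Wright, *Boundary value problems for the Stokes system in arbitrary Lipschitz domains*, Astérisque 344 (2012).

[OB] K. A. Ott, R. M. Brown, *The mixed problem for the Lamé system in two dimensions*, arXiv:1211.3655.

[Sa] G. Savaré, *Regularity and perturbation results for mixed second order elliptic problems*, Comm. Partial Differential Equations 22 (1997).

[S1] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).

[S2] Z. Shen, *The $L^p$ Dirichlet problem for elliptic systems on Lipschitz domains*, Math. Res. Lett. 13 (2006).

[S3] Z. Shen, *The $L^p$ boundary value problems on Lipschitz domains*, Adv. Math. 216 (2007).

[TOB] J. L. Taylor, K. A. Ott, R. M. Brown, *The mixed problem in Lipschitz domains with general decompositions of the boundary*, Trans. Amer. Math. Soc. 365 (2013).

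[V] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984).
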